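\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\D{\mathcal D}
\def\Lin{\mathcal L}
\def\dd{\,{\rm d}}

\begin{document}

\title[The Fujita theorem for a fully nonlocal equation]{A short proof of the Fujita theorem for the\\ space-time fractional heat equation in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $\partial_t^\alpha u+(-\Delta)^\beta u=|u|^{p-1}u$, $\alpha\in(0,1)$, $\beta\in(0,1]$, with data in $L^q(\R^N)$. Cort\'azar, Quir\'os and Wolanski showed that its Fujita exponent is $p_f=1+\frac{2\beta}N$, and that there are global nonnegative solutions when $p=p_f$. We give a short proof that treats all $q$ and all $N$ at once.

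Global existence comes from one application of H\"older's inequality: if suitable averages of the datum over balls are small, twice the solution of the linear problem is a supersolution. If one of these averages is large, an ordinary differential inequality gives blow-up. The balls must be allowed arbitrary centers; we show that the criterion for global existence is false with balls centered at the origin only.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Aim}
Let $N\ge1$, $\alpha\in(0,1)$, $\beta\in(0,1]$ and $p>1$. Our purpose is to give a simple proof of the main result of~\cite{CQW} on the problem
\begin{equation}\label{problem}
\partial_t^\alpha u+(-\Delta)^\beta u=|u|^{p-1}u\quad\text{in }\R^N\times(0,T),\qquad u(\cdot,0)=u_0,
\end{equation}
where $\partial_t^\alpha$ is the Caputo derivative. As in that paper, \eqref{problem} is understood as the integral equation
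\begin{gather}
\label{duhamel}
u=\Lin u_0+\D(|u|^{p-1}u),\quad\text{where}\\
\notag
\Lin u_0(t)=Z(t)*u_0,\qquad \D f(t)=\int_0^tY(t-s)*f(s)\dd s.
\end{gather}
Here $Z$ is the fundamental solution of the linear equation, and $Y$ is its Riemann--Liouville derivative of order $1-\alpha$.

Given $q\in[1,\infty]$ and $u_0\in L^q(\R^N)$, an \emph{$L^q$-solution} with existence time $T$ is a function $u\in L^\infty_{\rm loc}([0,T);L^q(\R^N))$ that satisfies~\eqref{duhamel} almost everywhere and
\begin{equation}\label{initial}
\operatorname*{ess\,lim}_{t\to0^+}\|u(t)-\Lin u_0(t)\|_q=0.
\end{equation}
Condition~\eqref{initial} says that $u(t)\to u_0$ in $L^q$ whenever this is so for the linear problem, in particular if $q<\infty$ or $u_0$ is uniformly continuous. The solution is \emph{global} if $T=\infty$, and it \emph{blows up} if $T<\infty$ and $\limsup_{t\nearrow T}\|u(t)\|_q=\infty$. A nonnegative solution is \emph{maximal} if it has no nonnegative continuation. By Zorn's lemma, each nonnegative solution extends to a maximal one.

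\subsection{Main results}
We set $p_f:=1+\frac{2\beta}N$ and $\ell:=\frac N{2\beta}(p-1)$, so that $p\ge p_f$ means $\ell\ge1$. The size of the datum at the time scale $R>0$ is measured by
\[
A(R):=R^{\frac\alpha{p-1}-\frac{N\alpha}{2\beta}}\sup_{z\in\R^N}\int_{|y-z|<R^{\frac\alpha{2\beta}}}|u_0(y)|\dd y .
\]

\begin{teo}\label{main}
There are positive constants $\eta$, $\delta$, $C_*$, depending only on $N,\alpha,\beta,p$, such that the following holds for all $q\in[1,\infty]$ and $u_0\in L^q(\R^N)$.
\begin{itemize}
\item[(i)] Let $p\ge p_f$. Assume either that $\|u_0\|_\ell\le\eta$, or that $u_0\in L^r(\R^N)$ for some $r>\ell$ and
\begin{equation}\label{average}
\sup_{R>R_0}A(R)\le\delta,\qquad R_0:=\Big(\frac\eta{\|u_0\|_r}\Big)^{1/b},\quad b:=\frac\alpha{p-1}-\frac{N\alpha}{2\beta r}.
\end{equation}
Then there is a global $L^q$-solution $u\in C((0,\infty);L^q(\R^N))$, and $|u|\le2\Lin|u_0|$. It does not depend on $q$, it is nonnegative if $u_0$ is, and it is the only $L^q$-solution if $q>\ell$ and $q\ge p$.
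\item[(ii)] Let $p>1$. If $u_0\ge0$ and $A(R)>C_*$ for some $R>0$, every nonnegative $L^q$-solution has existence time smaller than $R$, and the maximal ones blow up if $q>\ell$. For all $p$ and $q$ there are data of this kind that admit nonnegative $L^q$-solutions.
\item[(iii)] Let $p<p_f$. If $u_0\ge0$ and $u_0\not\equiv0$, there are nonnegative $L^q$-solutions, and every maximal one blows up.
\end{itemize}
\end{teo}

This is the Fujita theorem of~\cite[Sections~5 and~6]{CQW}, without the restriction $N>4\beta$ and with fewer integrability assumptions. Two points of the comparison need a comment.
\begin{itemize}
\item In~\cite[Theorem~5.2]{CQW}, condition~\eqref{average} is imposed only on balls centered at the origin. That statement is false; see Paragraph~\ref{centered}. Condition~\eqref{average} is its corrected form. By~(ii), for nonnegative data it is also necessary, up to the value of the constant.
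\item The blow-up result~\cite[Theorem~6.1]{CQW} is stated for all $q$. Its proof shows that the $L^q$ norm of a nonnegative solution of~\eqref{duhamel} cannot be bounded on $(0,4R)$. Theorem~\ref{nonglobal} below gives this for all $q$, on $(0,R)$. To deduce that the norm diverges at the maximal existence time one needs an extension theorem. This is available in~\cite{CQW} for $q>\ell$, $q\ge p$, and here for all $q>\ell$.
\end{itemize}

The idea behind~(i) is the following. Let $v(\tau)$ solve $v_\tau+(-\Delta)^\beta v=0$ with datum $|u_0|$. If $A$ is small, then $v^p\le\varepsilon\tau^{-1}v$. For $\alpha=1$ this narrowly fails to make $2v$ a supersolution, because $\int\tau^{-1}\dd\tau$ diverges. For $\alpha<1$, the function $\Lin|u_0|$ is an average of $v(\tau)$ over $\tau$ and over a second variable $a$. H\"older's inequality lets us insert in this average a weight that depends on $\tau/a^\alpha$ and makes the integral converge. The outcome is a pointwise bound, which controls all the $L^q$ norms simultaneously.

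\subsection{Precedents}
For $\alpha=1$ the exponent $p_f$ goes back to Fujita~\cite{Fu}, and it belongs to the blow-up range~\cite{Ha,Su}. For $\alpha<1$ and $\beta=1$, Zhang and Sun~\cite{ZS} found that it admits global solutions; see also~\cite{GMS}. Time-dependent coefficients in the reaction have been considered in~\cite{FM}.

In~\cite{CQW}, global existence is first proved for $q$ in a special range, from a weighted norm estimate and the extension theory. It is then carried to the other values of $q$ by three further arguments, two of them inductive. The proofs rely on sharp bounds for $Z$ and $Y$, whose form changes with the dimension. None of these steps is needed for our construction.

The closest works besides~\cite{CQW} concern $\beta=1$. Hisa and Kojima~\cite{HK} proved that a bound on $A$ is necessary for existence, that its smallness is sufficient if $p\le p_f$, and that the smallness of the analogous $L^r$ averages, $r>1$, is sufficient if $p>p_f$. Oka and Zhanpeisov~\cite{OZ} obtained global solutions for small data in Besov--Morrey spaces. By the embeddings for those spaces this covers data with $\sup A$ small, so for $\beta=1$ that criterion is not new. Both papers use fixed points in spaces of Morrey type.

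Our tools have known sources. Multiples of the linear solution were used as supersolutions for $\alpha=1$ by Weissler~\cite{We}; see also~\cite{RS}. The subordination formulas are classical~\cite{Ba,BM}, and $a$ is the undershoot of a stable subordinator~\cite[Chapter~III]{Be}. The blow-up argument is a short version of the method of Kaplan~\cite{Ka} and Fujita, which was adapted to equations with memory in~\cite{VZ,HK,YZ}; the last two use Gaussian weights. What is new, to our knowledge, is Lemma~\ref{basic} and its proof.

\subsection{An open problem}
When $1\le q\le\ell$, we do not know whether the $L^q$ norm of a maximal solution may stay bounded up to a finite existence time. In that range blow-up is obtained only in the sense of Theorem~\ref{nonglobal}, which is the sense in which it is proved in~\cite{CQW}.

\subsection{Notations}
We write $\|\cdot\|_q$ for the norm of $L^q(\R^N)$, $u(t)=u(\cdot,t)$, $p'=p/(p-1)$, and $\omega_N$ for the volume of the unit ball $B$. Suprema of norms in time are essential suprema. Unless we say otherwise, $c$ and $C$ are positive constants depending only on $N,\alpha,\beta,p$.

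\section{Formulas for the kernels}

Let $P_\tau$, $\tau>0$, be the function in $\R^N$ with Fourier transform $e^{-\tau|\xi|^{2\beta}}$, and $\psi_\tau$ the function in $(0,\infty)$ with Laplace transform $e^{-\tau\lambda^\alpha}$. Both are continuous probability densities. Moreover, $P_\tau$ is bounded, positive and radially nonincreasing, being a Gaussian or an average of Gaussians; see~\cite[Sections~XIII.6--7]{Fe}. The transforms show that
\begin{gather}
\label{semigroup}
P_\tau*P_{\tau'}=P_{\tau+\tau'},\qquad\int_0^t\psi_\tau(t-s)\psi_{\tau'}(s)\dd s=\psi_{\tau+\tau'}(t),\\
\label{scaling}
P_\tau(x)=\tau^{-\frac N{2\beta}}P_1(x\tau^{-\frac1{2\beta}}),\qquad\psi_{t^\alpha\sigma}(t)=t^{-1}\psi_\sigma(1).
\end{gather}
With $g(a):=a^{-\alpha}/\Gamma(1-\alpha)$, the kernels are
\begin{equation}\label{kernels}
Y(t)=\int_0^\infty\psi_\tau(t)P_\tau\dd\tau,\qquad Z(t)=\int_0^tg(a)Y(t-a)\dd a.
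\end{equation}
Indeed, the right-hand sides have the required Fourier--Laplace transforms, namely $(\lambda^\alpha+|\xi|^{2\beta})^{-1}$ and $\lambda^{\alpha-1}(\lambda^\alpha+|\xi|^{2\beta})^{-1}$. In particular, $\Lin u_0=\D(gu_0)$. We also have
\begin{equation}\label{moments}
\int_0^\infty\tau^{\kappa-1}\psi_\tau(t)\dd\tau=\frac{\Gamma(\kappa)}{\Gamma(\alpha\kappa)}\,t^{\alpha\kappa-1},\qquad\kappa>0,
\end{equation}
since both sides have Laplace transform $\Gamma(\kappa)\lambda^{-\alpha\kappa}$. Thus $\|Z(t)\|_1=1$ and $\|Y(t)\|_1=t^{\alpha-1}/\Gamma(\alpha)$. By~\eqref{scaling}, $Y$ is selfsimilar, so $t\mapsto Y(t)$ is continuous in $L^1$ for $t>0$.

Let $1\le r_1\le r_2\le\infty$ and $d=\frac N{2\beta}(\frac1{r_1}-\frac1{r_2})$. Young's inequality gives $\|P_\tau*f\|_{r_2}\le C\tau^{-d}\|f\|_{r_1}$. Hence, by~\eqref{moments}, if $d<1$,
\begin{equation}\label{smoothing}
\|\D f(t)\|_{r_2}\le C_d\int_0^t(t-s)^{\alpha(1-d)-1}\|f(s)\|_{r_1}\dd s.
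\end{equation}

Finally, averages over balls are comparable to averages against $P_\tau$:
\begin{equation}\label{balls}
cA(R)\le\tau^{\frac1{p-1}}\sup_{\R^N}P_\tau*|u_0|\le CA(R)\qquad\text{for }\tau=R^\alpha.
\end{equation}
To see this, let $\widetilde P(x)$ be the value of $P_1$ at distance $(|x|-1)_+$ from the origin. Then $\widetilde P$ is integrable and $c\chi_B\le P_1\le\omega_N^{-1}\widetilde P*\chi_B$. It only remains to rescale and convolve with $|u_0|$.

\section{Uniqueness and extension}

This section contains the standard local theory in the range $q>\ell$, $q\ge p$. It plays no role in the construction of global solutions.

\begin{prop}\label{local}
Let $q>\ell$ and $q\ge p$. Two $L^q$-solutions with the same datum agree as long as both exist. A nonnegative $L^q$-solution that is bounded in $L^q$ up to a finite existence time is not maximal.
\end{prop}

\begin{proof}
For $T\ge0$ let $\mathcal F_Tu=\D(\chi_{\{t>T\}}|u|^{p-1}u)$. We use~\eqref{smoothing} with $r_1=q/p$ and $r_2=q$, so that $d=\ell/q<1$, and H\"older's inequality. If the $L^q$ norms of $u$ and $\tilde u$ are at most $M$ in $(T,T+h)$, we get
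\[
\sup_{(T,T+h)}\|\mathcal F_Tu-\mathcal F_T\tilde u\|_q\le C_qM^{p-1}h^{\alpha(1-\frac\ell q)}\sup_{(T,T+h)}\|u-\tilde u\|_q.
\]
The factor on the right is at most $1/2$ for some $h=h(M,q)\in(0,1)$. Hence two solutions bounded by $M$ that agree up to time $T$ agree up to $T+h$, and uniqueness follows.

If $u\ge0$ is bounded in $L^q$ up to time $T$, then $H=\Lin u_0+\D(\chi_{\{t<T\}}u^p)\ge0$ has $L^q$ norm at most $M/2$ in $(T,T+1)$, for some $M$, by~\eqref{smoothing}. So $\tilde u\mapsto H+\mathcal F_T\tilde u$ is a contraction of the set of nonnegative functions of norm at most $M$ in $L^\infty(T,T+h;L^q)$. Its fixed point continues $u$.
\end{proof}

\section{Local and global existence}

In this section we prove the following result, in which
\[
[u_0]_T:=\sup_{0<R<T}A(R),\qquad T\in(0,\infty].
\]

\begin{teo}\label{existence}
There is $\delta=\delta(N,\alpha,\beta,p)>0$ with the following property. Let $q\in[1,\infty]$, $u_0\in L^q(\R^N)$ and $T\in(0,\infty]$. If $[u_0]_T\le\delta$ and $A(R)\to0$ as $R\to0$, there is an $L^q$-solution $u\in C((0,T);L^q(\R^N))$ with existence time $T$ such that $|u|\le2\Lin|u_0|$. It does not depend on $q$, and $u\ge0$ if $u_0\ge0$.
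\end{teo}

Before proving it, we deduce the first part of the main theorem.

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(i)}]
By H\"older's inequality,
\begin{equation}\label{holder}
A(R)\le\max\{1,\omega_N\}R^{\frac\alpha{p-1}-\frac{N\alpha}{2\beta r}}\|u_0\|_r,\qquad r\in[1,\infty],
\end{equation}
and the exponent of $R$ vanishes for $r=\ell$ and is positive for $r>\ell$. With $\eta=\delta/\max\{1,\omega_N\}$, either hypothesis gives $[u_0]_\infty\le\delta$. Either one also gives $A(R)\to0$ as $R\to0$. For $r=\ell$ this is because the norm in~\eqref{holder} is only needed on balls of radius $R^{\frac\alpha{2\beta}}$, and the integral of $|u_0|^\ell$ is absolutely continuous. Now apply Theorem~\ref{existence} and Proposition~\ref{local}.
\end{proof}

\subsection{The linear solution as an average}
For a nonnegative function $h$ of $(\tau,a)$, which may also depend on $x$, we define
\[
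\langle h\rangle(t):=\int_0^t\int_0^\infty h(\tau,a)\,\psi_\tau(t-a)\,g(a)\dd\tau\dd a.
\]
Let $v(\tau):=P_\tau*|u_0|$ and $w:=\Lin|u_0|$. By~\eqref{kernels}, $w=\langle v\rangle$.

We need two identities. The first one follows from~\eqref{moments} and a Beta integral:
\begin{equation}\label{beta}
\langle\tau^\kappa a^{-\alpha\nu}\rangle(t)=C_{\kappa,\nu}\,t^{\alpha(\kappa-\nu)},\qquad\text{with $C_{\kappa,\nu}<\infty$ if }\kappa>-1,\ \nu<\tfrac1\alpha-1.
\end{equation}
It is the assumption $\alpha<1$ that allows $\nu>0$ here. The second one is
\begin{equation}\label{transfer}
\D\langle kv\rangle=\Big\langle v\int_0^\tau k(\tau',a)\dd\tau'\Big\rangle\qquad\text{for every }k=k(\tau,a)\ge0.
\end{equation}
Indeed, by~\eqref{kernels}, Tonelli's theorem and the two formulas in~\eqref{semigroup},
\[
\D\langle kv\rangle(t)=\int_0^t\int_0^\infty\!\!\int_0^\infty k(\tau',a)\,v(\tau'+\tau'')\,\psi_{\tau'+\tau''}(t-a)\,g(a)\dd\tau'\dd\tau''\dd a,
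\]
and it suffices to put $\tau=\tau'+\tau''$.

\subsection{The basic lemma}

\begin{lema}\label{basic}
There is $K=K(N,\alpha,\beta,p)$ such that, for all $T\in(0,\infty]$ and $t\in(0,T)$,
\[
\D(w^p)(t)\le K[u_0]_T^{p-1}\,w(t)\quad\text{in }\R^N,\qquad\|w(t)^p\|_q\le K[u_0]_T^{p-1}\,t^{-\alpha}\|u_0\|_q.
\]
\end{lema}

\begin{proof}
Fix $\theta\in(0,1)$ with $p\theta<\frac1\alpha-1$, and let
\[
\sigma=\tau/a^\alpha,\qquad\rho=\sigma^\theta+\sigma^{-\theta},\qquad k=\tau^{-1}\rho^{1-p}.
\]
Since $v=(kv)^{1/p}(\rho\,\tau^{\frac1{p-1}}v)^{1/p'}$, H\"older's inequality yields
\[
w^p\le\langle kv\rangle\,\big\langle\rho\,\tau^{\frac1{p-1}}v\big\rangle^{p-1}.
\]
By~\eqref{balls}, and because $\sup v(\tau)$ is nonincreasing in $\tau$,
\[
\tau^{\frac1{p-1}}v\le C[u_0]_T\big(1+(\tau/T^\alpha)^{\frac1{p-1}}\big)\qquad\text{for all }\tau>0,
\]
where the last term is absent if $T=\infty$. Thus~\eqref{beta}, with $\nu=\pm\theta$, shows that $\langle\rho\,\tau^{\frac1{p-1}}v\rangle\le C[u_0]_T$ for $t<T$. Therefore,
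\begin{equation}\label{pointwise}
w^p\le C[u_0]_T^{p-1}\langle kv\rangle\qquad\text{in }\R^N\times(0,T).
\end{equation}
For every $a>0$,
\[
\int_0^\infty k(\tau,a)\dd\tau=\int_0^\infty(\sigma^\theta+\sigma^{-\theta})^{1-p}\,\frac{{\rm d}\sigma}\sigma=C<\infty.
\]
Hence $\D\langle kv\rangle\le Cw$ by~\eqref{transfer}, and~\eqref{pointwise} gives the first estimate. The second one also follows from~\eqref{pointwise}, because $\|v(\tau)\|_q\le\|u_0\|_q$ and $\langle k\rangle\le\langle\tau^{-1}\sigma^{\theta(p-1)}\rangle=Ct^{-\alpha}$.
\end{proof}

\subsection{Construction of the solution}

\begin{proof}[Proof of Theorem~\ref{existence}]
We may assume that $u_0\not\equiv0$, so that $0<w<\infty$ almost everywhere. Define $\delta$ by $p2^pK\delta^{p-1}=1$. The measurable functions in $\R^N\times(0,T)$ with $|u|\le2w$ form a complete metric space for the distance $\|(u-\tilde u)/w\|_{L^\infty}$. Let $\mathcal Tu$ be the right-hand side of~\eqref{duhamel}. If $u$ and $\tilde u$ are at distance $\lambda$ in this space, Lemma~\ref{basic} gives
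\[
|\mathcal Tu|\le w+2^p\D(w^p)\le2w,\qquad|\mathcal Tu-\mathcal T\tilde u|\le p2^{p-1}\lambda\,\D(w^p)\le\tfrac\lambda2w.
\]
So $\mathcal T$ has a fixed point $u$, and $\|u(t)\|_q\le2\|u_0\|_q$. If $u_0\ge0$, then $\mathcal T$ preserves nonnegativity, whence $u\ge0$.

Applying the lemma on a shorter interval $(0,T')$ we get $|u-\Lin u_0|\le2^pK[u_0]_{T'}^{p-1}w$ there. This implies~\eqref{initial}, since $[u_0]_{T'}\to0$ as $T'\to0$.

As for continuity, $u=\D F$ with $F=gu_0+|u|^{p-1}u$, and $\|F(s)\|_q\le Cs^{-\alpha}\|u_0\|_q$ by the lemma. The part of the integral $\D F(t)$ over $(t-\varepsilon,t)$ is then $O(\varepsilon^\alpha)$ in $L^q$, locally uniformly in $t>0$. The remaining part is continuous in $L^q$, because $Y$ is continuous in $L^1$ for positive times.
\end{proof}

\subsection{Centered balls do not suffice}\label{centered}
Let $p>p_f$ and $u_0=M\chi_{B}(\cdot-x_0)$, with $M\omega_N>C_*$ and $|x_0|>1$. Then $A(1)>C_*$, so by Theorem~\ref{nonglobal} below there is no global nonnegative solution. However, for all $R>0$,
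\[
R^{\frac\alpha{p-1}-\frac{N\alpha}{2\beta}}\int_{|y|<R^{\frac\alpha{2\beta}}}u_0(y)\dd y\le M\omega_N(|x_0|-1)^{\frac{2\beta}{p-1}-N},
\]
which tends to $0$ as $|x_0|\to\infty$. This contradicts~\cite[Theorem~5.2]{CQW}, where $\delta$ is independent of the datum. The slip is in the estimate of $\mathcal L_{22}$ in that paper: the factor $\Lambda^{\frac{2\beta}{p-1}-N}$ should be its inverse.

The centered condition is enough when $p=p_f$, and also when $u_0\ge0$ is radially nonincreasing, since in these cases it is equivalent to~\eqref{average}.

\section{Blow-up results}

\subsection{Data with a large average}
We begin with a result that is valid for all $q$.

\begin{teo}\label{nonglobal}
There is $C_*=C_*(N,\alpha,\beta,p)$ with the following property. Let $q\in[1,\infty]$, $0\le u_0\in L^q(\R^N)$, and $A(R)>C_*$ for some $R>0$. If a measurable function $u:\R^N\times(0,R)\to[0,\infty]$ satisfies~\eqref{duhamel}, then $\|u(t)\|_q=\infty$ for almost every $t$ close to $R$.
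\end{teo}

\begin{proof}
Let $\varphi=P_{R^\alpha}$. Since $P_1$ is radially nonincreasing, \eqref{scaling} gives
\[
P_\tau*\varphi=P_{R^\alpha+\tau}\ge(1+\tau R^{-\alpha})^{-\frac N{2\beta}}\varphi\ge(1+\tau t^{-\alpha})^{-\frac N{2\beta}}\varphi,\qquad0<t<R.
\]
Put $c_0=\int_0^\infty(1+\sigma)^{-\frac N{2\beta}}\psi_\sigma(1)\dd\sigma>0$. By~\eqref{kernels} and~\eqref{scaling}, for $0<t<R$,
\[
Y(t)*\varphi\ge c_0t^{\alpha-1}\varphi\ge c_0R^{\alpha-1}\varphi,\qquad Z(t)*\varphi\ge c_0\Gamma(\alpha)\varphi\ge c_0\varphi.
\]
By~\eqref{balls} there is a point $z$ at which $m_0:=(\varphi*u_0)(z)\ge cR^{-\frac\alpha{p-1}}A(R)$. Let $m(t)=(\varphi*u(t))(z)$. We convolve~\eqref{duhamel} with $\varphi$ and use Jensen's inequality to obtain
\[
m(t)\ge\Phi(t):=c_0m_0+c_0R^{\alpha-1}\int_0^tm(s)^p\dd s\qquad\text{for almost every }t<R.
\]
As long as $\Phi$ is finite, it is absolutely continuous and $\Phi'\ge c_0R^{\alpha-1}\Phi^p$. Hence $\Phi(t)<\infty$ forces
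\[
t\le\frac{(c_0m_0)^{1-p}}{(p-1)c_0R^{\alpha-1}}\le CA(R)^{1-p}R.
\]
If $C_*$ is large, the right-hand side is less than $R/2$. Then $m(t)=\infty$ for almost every $t\in(R/2,R)$, and the result follows from $m(t)\le\|\varphi\|_{q'}\|u(t)\|_q$.
\end{proof}

\begin{rem}
By monotone iteration, any nonnegative $L^q$-solution can be continued for all times as a $[0,\infty]$-valued solution of~\eqref{duhamel}. Under the hypotheses of the theorem this continuation satisfies $\limsup_{t\nearrow R}\|u(t)\|_q=\infty$, whatever the value of $q$.
\end{rem}

\subsection{Blow-up at the maximal existence time}
For $q>\ell$ and $q\ge p$, Proposition~\ref{local} shows that maximal solutions that are not global blow up. We now remove the restriction $q\ge p$. This step has no counterpart in~\cite{CQW}, and is only needed when $\ell<q<p$. It uses H\"older's inequality as in Lemma~\ref{basic}, in the spirit of~\cite{He}.

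\begin{prop}\label{extension}
Let $q\ge1$ and $q>\ell$. A nonnegative $L^q$-solution that is bounded in $L^q$ up to a finite existence time $T$ is not maximal.
\end{prop}

\begin{proof}
Here constants may depend on $q$, $u$ and $T$. For $\gamma>0$ let $\D_\gamma$ be defined as $\D$, with the extra factor $\tau^{\gamma-1}/\Gamma(\gamma)$ in the formula~\eqref{kernels} for $Y$. Then $\D_1=\D$, and $\D_\gamma\D_\mu=\D_{\gamma+\mu}$ by~\eqref{semigroup} and a Beta integral. Moreover, if $d<\gamma$, estimate~\eqref{smoothing} holds for $\D_\gamma$ with $\gamma-d$ in place of $1-d$.

Choose an integer $n$ with $1-\frac1n>\frac\ell q$, and let $\gamma=(1-\frac1n)/(p-1)$. Since $\gamma>\frac N{2\beta q}$, the function $\D_\gamma u$ is bounded in $\R^N\times(0,T)$. We have $u=\D F$ with $F=gu_0+u^p$. Writing $1=(\tau^\gamma)^{1/p'}(\tau^{\frac1n-1})^{1/p}$, H\"older's inequality gives
\[
u^p\le C(\D_{1+\gamma}F)^{p-1}\D_{1/n}F=C(\D_\gamma u)^{p-1}\D_{1/n}F\le C\D_{1/n}(gu_0+u^p).
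\]
Applying this inequality $n$ times, and then $\D(u^p)\le u$, we arrive at
\[
u^p\le C\sum_{j=1}^n\D_{j/n}(gu_0)+Cu,\qquad\text{whence}\quad\|u(t)^p\|_q\le Ct^{-\alpha}.
\]
By~\eqref{smoothing}, with $d=0$ and with $d=\ell/(pq)$, the function $H=\D(gu_0+\chi_{\{t<T\}}u^p)$ is bounded in $L^q$ and in $L^{pq}$ for $t\in(T,T+1)$. The contraction in Proposition~\ref{local}, with $pq$ in place of $q$, continues $u$ to a nonnegative function in $L^\infty(T,T+h;L^{pq})$. Then $u^p$ is bounded in $L^q$ on $(T,T+h)$, and so is $u=H+\mathcal F_Tu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(ii)} and {\rm(iii)}]
The first assertion in~(ii) is Theorem~\ref{nonglobal} together with Proposition~\ref{extension}. For the second one, take $u_0=M\chi_B$ with $M\omega_N>C_*$, so that $A(1)>C_*$. By~\eqref{holder} with $r=\infty$, Theorem~\ref{existence} applies for small $T$ and provides a nonnegative $L^q$-solution for every $q$.

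If $p<p_f$, then $\ell<1\le q$. Hence~\eqref{holder} with $r=q$ and Theorem~\ref{existence} give a nonnegative $L^q$-solution for small $T$. Since $\frac\alpha{p-1}-\frac{N\alpha}{2\beta}>0$ and $u_0\not\equiv0$, we have $A(R)\to\infty$ as $R\to\infty$, and~(iii) follows from~(ii).
\end{proof}

\end{document}
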